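\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\gl}{{\rm gl}}
\newcommand{\slt}{{\rm sl}(2)}
\newcommand{\osp}{{\rm osp}(1\vert 2)}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\grt}{{\mathfrak{grt}}_1}
\newcommand{\kk}{{\bf k}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\sA}{{\sf A}}
\newcommand{\sB}{{\sf B}}
\newcommand{\Ber}{{\rm B}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\res}{{\rm res}}
\newcommand{\Th}{\widehat{T}}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\Ut}{\widetilde{U}}
\newcommand{\half}{{\textstyle\frac12}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{fact}[lemma]{Fact}
\newenvironment{proof}{{\bf Proof:}}{$\Box$\medskip}

\begin{document}
\parindent0cm
\parskip3pt

\title{\bf The Drinfeld associators of $\slt$ and $\osp$}
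\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a closed formula for the image of an arbitrary Drinfeld associator in
$U(\g)^{\otimes 3}[[h]]$ for $\g=\slt$ and $\g=\osp$. The formula involves only the Gamma
function of the associator. In particular, all even associators have the same rational image.
Lieberum's formula for $\gl(1\vert 1)$ is recovered on a two-dimensional multiplicity space.
We also show that these cases are exhaustive. For every other simple Lie superalgebra with an
invariant metric, and for $\gl(m\vert n)$ with $m+n\geq 3$, there are even rational associators
whose images differ in degree~$8$.
\end{abstract}

\section*{Introduction}

Drinfeld constructed an associator $\Phi_{KZ}$ from the Knizhnik--Zamolodchikov equation, and he
proved indirectly that even associators with rational coefficients exist (\cite{Dri}).
A Lie superalgebra~$\g$ with an invariant symmetric tensor~$t$ turns an associator~$\Phi$ into
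an element
$$\Phi_\g=\Phi(ht^{12},ht^{23})\in U(\g)^{\otimes 3}[[h]].$$
For $\g=\gl(1\vert 1)$, J.\ Lieberum showed that all even associators give the same element, and
he computed it in closed form (\cite{Lie}). In that case $t^{12}$ and $t^{23}$ obey the
commutator identities of $2\times 2$-matrices. For $\slt$ they generate matrix algebras of every
size on the multiplicity spaces. We compute $\Phi_\g$ for $\slt$ and $\osp$, without assuming
that $\Phi$ is even, and we prove that Lieberum's uniqueness statement holds for no other simple
Lie superalgebra.

Let $c_m$ be the coefficient of $A^{m-1}B$ in $\Phi(A,B)$, and let $\Ber_m(x)$ and
$\Ber_m=\Ber_m(0)$ be the Bernoulli polynomials and numbers. Put
$$\Gamma(x)=\exp\Big(-\sum_{m\geq 2}\frac{c_m(-x)^m}{m}\Big),\qquad
G(x)=\exp\Big(-\sum_{m\geq 2}\frac{c_m(-h)^m}{m}\cdot\frac{\Ber_{m+1}(x)}{m+1}\Big),$$
$$S(x)=G(1-x)/G(x),\qquad N(y;x,x')=\prod_{\pm,\pm}G(\half-y\pm x\pm x').$$
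When $\Phi$ is even we have $c_m=\Ber_m/(2\cdot m!)$. In the polynomial ring
$\Lambda=\kk[x_1,x_2,x_3,x_4,a,b]$ over the ground field $\kk$ let
$u=\half-x_3+x_4$, $v=\half-x_2-x_3$, and
\begin{align*}
(\alpha_1,\ldots,\alpha_4)&=(u+a,\ u-a,\ v-b,\ v+b),\\
(\beta_1,\ldots,\beta_4)&=(1,\ 1-2x_3,\ 1+x_1-x_2-x_3+x_4,\ 1-x_1-x_2-x_3+x_4).
\end{align*}
With a further variable~$z$ define $p(z)=\prod_j(z+\alpha_j)$, $s(z)=\prod_j(z+\beta_j)$, and
\begin{align}
\xi(z)&=(2z+2v+1)(a^2-(z+u)^2)+(2z+2u+1)(b^2-(z+v)^2)+s(z)-s(z-1),\nonumber\\
w(z)&=\frac{G(2a)\,G(-2a)\,N(x_2;x_3,b)\,N(x_4;x_1,b)}
{G(1+2b)\,G(1-2b)\,N(x_2;x_1,a)\,N(x_4;x_3,a)}\
\prod_{j=1}^4\frac{S(z+\alpha_j)}{S(z+\beta_j)}.\label{e:w}
\end{align}

For $\slt$ let $t=\half H\otimes H+E\otimes F+F\otimes E$ and $\Omega=(H+1)^2/4+FE$. We let
$x_1^2,\ldots,x_4^2,a^2,b^2$ stand for
\begin{equation}\label{e:six}
\Omega\otimes1\otimes1,\quad 1\otimes\Omega\otimes1,\quad 1\otimes1\otimes\Omega,\quad
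(\Delta\otimes1)\Delta(\Omega),\quad \Delta(\Omega)\otimes1,\quad 1\otimes\Delta(\Omega).
\end{equation}
Only the last two of these elements fail to commute. For a polynomial~$P$ in them and an
invariant element~$X$, we write $P*X$ for the product in which the powers of~$b$ stand to the
left of~$X$ and the powers of~$a$ stand to the right. Our main result is the following.

\begin{theorem}\label{t:sl}
For every associator~$\Phi$ the equation
\begin{equation}\label{e:main}
w(z)=P+Q\,\xi(z)+p(z)\,r(z+1)-s(z-1)\,r(z)
\end{equation}
has exactly one solution with $P,Q\in\Lambda[[h]]$ and $r\in\Lambda[z][[h]]$. The series $P$ and
$Q$ are even in each of the six variables, and
$$\Phi_{\slt}=P*1+Q*[t^{12},t^{23}].$$
\end{theorem}

Equation~(\ref{e:main}) can be solved in closed form. Consider the Laurent series in~$1/z$
\begin{align}
\Th(z)&=z^{-2}\exp\Big(\sum_{k\geq1}\frac{(-1)^{k+1}}{k(k+1)z^k}
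\sum_{j=1}^4\big(\Ber_{k+1}(\alpha_j)-\Ber_{k+1}(\beta_j)\big)\Big),\label{e:T}\\
J(z)&=\frac{1}{s(z-1)\Th(z)}\ \sum_{k\geq0}\frac{\Ber_k}{k!}\,
\partial_z^{\,k-1}\big(\Th(z)w(z)\big),\label{e:J}
\end{align}
where $\partial_z^{-1}$ denotes any primitive. Then $r$ is the polynomial part of~$J$, and
\begin{equation}\label{e:PQ}
Q=-\half\cdot\big(\mbox{coefficient of $z^{-1}$ in $J$}\big),\qquad P=w(0)-Q\,\xi(0)-p(0)\,r(1).
\end{equation}
For an even associator the series start with
$$P=1+O(h^4),\qquad
Q=\frac{h^2}{24}+\frac{2a^2+2b^2+1-3(x_1^2+x_2^2+x_3^2+x_4^2)}{1440}\,h^4+\ldots$$

The algebra $U(\osp)$ is generated by $H$ and odd elements $E,F$ with $[H,E]=2E$, $[H,F]=-2F$,
$EF+FE=H$. We normalize $t$ by $t=\half H\otimes H+\ldots$ and adjoin the parity operator~$\Pi$.
Now $\Omega=\Pi\,((H+1)/2-FE)$, and the elements~(\ref{e:six}) are the values of
$x_1,\ldots,x_4,a,b$ themselves. The formulas above acquire indices modulo~$2$. Define $G_j$ by
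replacing $\Ber_{m+1}(x)/(m+1)$ in the definition of~$G$ with
$$2^{m-1}\,\frac{\Ber_{m+1}(x)}{m+1}+(-1)^j\,\frac{2^{m-1}-1}{2}\,{\rm E}_m(x),$$
where ${\rm E}_m$ is the Euler polynomial, and put $S_j(x)=G_{j+1}(1-x)/G_j(x)$. In $N$ use
$G_1$ when the two signs are equal and $G_0$ otherwise. In~(\ref{e:w}) use $G_1(\pm2a)$ and
$G_0(1\pm2b)$, and use $S_{z+j}$ in the $j$-th factor of the product. Finally put
$$p(z)=-\prod_{j\equiv z\ (2)}(z+\alpha_j),\qquad s(z)=\prod_{j\equiv z\ (2)}(z+\beta_j),$$
$$\xi(z)=-2z+(-1)^z(a-b-x_1-x_3)+\beta_1\beta_3+\beta_2\beta_4-2(uv+u+v).$$

\begin{theorem}\label{t:osp}
With these definitions, equation~(\ref{e:main}) has exactly one solution with
$P,Q\in\Lambda[[h]]$ and $r\in\Lambda[z,(-1)^z][[h]]$, and
$$\Phi_{\osp}=P*1+Q*(ab+ba).$$
\end{theorem}

The closed form of this solution is given at the end of Section~\ref{s:proof}. One would like to
have formulas of this kind for all simple Lie superalgebras. The next theorem shows that there
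are no others.

\begin{theorem}\label{t:class}
Let $\g$ be $\gl(m\vert n)$ or a finite-dimensional simple complex Lie superalgebra (Lie algebras
included). Let $t$ be the inverse of a non-degenerate even invariant supersymmetric form on~$\g$.
The following are equivalent.

(1) All even rational associators have the same image $\Phi_\g$.

(2) The image $\Phi_\g$ of an associator depends only on its series~$\Gamma$.

(3) $\g$ is $\slt$, $\osp$, or $\gl(m\vert n)$ with $m+n\leq2$.

If (3) fails, then for every even $\ell\geq 8$ there are two even rational associators that agree
in degrees $<\ell$ and whose images differ in degree~$\ell$.
\end{theorem}

After~\cite{Lie}, associators were determined in the metabelian quotient by V.\ Kurlin and
B.\ Enriquez (\cite{Kur}, \cite{Enr}). Their values on $2\times2$-matrices are expressed
by~$\Gamma$ in work of H.\ Furusho (\cite{Fur}) that extends a formula of Ohno and Zagier
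(\cite{OhZ}). I.\ Marin studied how a change of the associator acts on rigid representations of
braid groups (\cite{Mar}). The matrices of $\Phi_{KZ}$ on some small representations of
$\gl(N)$ were computed in \cite{DSS} and~\cite{LNSS}. Closest to our work is the recent
preprint~\cite{Pre}, which obtains the matrix elements of $\Phi_{KZ}$ on all finite-dimensional
$\slt$-modules from Selberg type integrals. Our Proposition~\ref{p:matrix} is a formula of that
type for all associators and for both algebras, and its proof is algebraic. Such matrix elements
do not yet give an element of the enveloping algebra. For the Drinfeld twist of $\slt$ this last
step has been studied order by order (\cite{Blo}). For associators we carry it out in all orders
at once, by reducing a hypergeometric sum modulo differences as in the algorithms of Gosper and
Zeilberger (\cite{PWZ}).

Section~\ref{s:ass} collects known facts about associators. In Sections~\ref{s:verma}
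and~\ref{s:pent} we study tensor products of Verma modules and prove a rigidity property of the
pentagon equation. Section~\ref{s:matrix} determines the action of~$\Phi$ on singular vectors.
Theorems~\ref{t:sl} and~\ref{t:osp} are proved in Section~\ref{s:proof}. In Section~\ref{s:rank}
we recover the main theorem of~\cite{Lie} and prove Theorem~\ref{t:class}.

\section{Drinfeld associators and their Gamma functions}\label{s:ass}

Let $\kk$ be a field of characteristic~$0$. An {\em associator} is the exponential
$\Phi=1+[A,B]/24+\ldots$ of a Lie series in $A,B$ over~$\kk$ that satisfies Drinfeld's hexagon
equations and the pentagon equation
\begin{equation}\label{e:pent0}
\Phi(t^{23},t^{34})\,\Phi(t^{12}+t^{13},t^{24}+t^{34})\,\Phi(t^{12},t^{23})=
\Phi(t^{12},t^{23}+t^{24})\,\Phi(t^{13}+t^{23},t^{34}).
\end{equation}
These are the horizontal group-like associators of~\cite{Lie}. We call $\Phi$ {\em even} if it
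has no terms of odd degree. Adding central elements to $A$ and $B$ does not change $\Phi(A,B)$,
and $\det\Phi(hA,hB)=1$ for matrices $A,B$. The first fact below can be found in~\cite{Enr}.
For the second see \cite{Dri}, Sections~5 and~6, and~\cite{BN}. It is needed only in
Section~\ref{s:rank}.

\begin{fact}\label{f:refl}
For even $m$ we have $c_m=\Ber_m/(2\cdot m!)$. Equivalently,
$\Gamma(x)\Gamma(-x)=x/(2\sinh(x/2))$.
\end{fact}

For a Lie polynomial $\psi$ let $D_\psi$ be the derivation with $D_\psi A=0$,
$D_\psi B=[B,\psi]$, and put $s_\psi(X)=\psi X+D_\psi X$.

\begin{fact}\label{f:grt}
Even rational associators exist. There is a graded subspace $\grt$ of the free Lie algebra on
$A,B$ over~$\Q$ with the following properties. It is closed under
$\{\psi,\psi'\}=s_\psi(\psi')-s_{\psi'}(\psi)$. For $\psi\in\grt$ the map $\exp(s_\psi)$ sends
associators to associators. For odd $m\geq3$ there is $\sigma_m\in\grt$ of degree~$m$ whose part
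of degree~$1$ in~$B$ is $\ad_A^{m-1}B$.
\end{fact}

We treat $\slt$ and $\osp$ together, with $\epsilon=1$ in the first case and $\epsilon=-1$ in the
second. Let $d_1,\ldots,d_4$ be indeterminates, and write $d_{12}=d_1+d_2$ and so on. A
{\em weight} is an element of $\Z+\Z d_1+\ldots+\Z d_4$. It is {\em odd} if $\epsilon=-1$ and its
constant term is odd, and {\em even} otherwise. For a weight~$x$ put
$$\begin{array}{llll}
\gamma(x)=\Gamma(hx), & [x]=2\sinh(hx/2)/h, & \langle x\rangle=x & \mbox{if $x$ is even,}\\[1mm]
\gamma(x)=\Gamma(2hx)/\Gamma(hx), & [x]=\cosh(hx/2), & \langle x\rangle=1 & \mbox{if $x$ is odd.}
\end{array}$$
We write $\gamma_0$ or $\gamma_1$ to prescribe the first or the second line. For $\epsilon=-1$
the symbols $G(x)$ and $S(x)$ carry the parity of the weight~$x$ as their index. The difference
equations of the Bernoulli and Euler polynomials and Fact~\ref{f:refl} give
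\begin{equation}\label{e:GS}
G(x+1)=\gamma(x)G(x),\qquad
\frac{S(x+1)}{S(x)}=\frac1{\gamma(x)\gamma(-x)}=\frac{[x]}{\langle x\rangle},\qquad
S(x)S(1-x)=1.
\end{equation}

\section{Tensor products of Verma modules}\label{s:verma}

Let $q=e^{h/2}$ and $K=q^H$. The quantum group $U_h$ has generators $H,E,F$, where $E,F$ are odd
if $\epsilon=-1$, with
$$[H,E]=2E,\qquad[H,F]=-2F,\qquad EF-\epsilon FE=[1]\,(K-K^{-1})/h.$$
The element $H$ is primitive, $\Delta(E)=E\otimes K+1\otimes E$, and
$\Delta(F)=F\otimes1+K^{-1}\otimes F$. We use the sign rule for tensor products and for odd
morphisms. The parity operator $\Pi$ is group-like, and $\Pi=1$ if $\epsilon=1$. Every
construction below has a {\em classical} version for $U(\g)$, in which $q$ is replaced by~$1$ and
$[x]$ by $\langle x\rangle$. Scalars are taken in $\kk(d_1,\ldots,d_4)((h))$. The symbol $\pm$
denotes a sign that is the same in both versions.

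For an even weight~$d$ the Verma module $M_d$ has the basis $1,F,F^2,\ldots$, where $1$ is even and
$$H\cdot F^k=(d-2k)F^k,\qquad E\cdot F^k=\epsilon^{k-1}[k][d-k+1]\,F^{k-1}.$$
Put $\tau(x)=(2\sinh(hx/2)/h)^2$ for $\epsilon=1$ and $\tau(x)=\sinh(hx)/h$ for $\epsilon=-1$.
Then
\begin{equation}\label{e:tau}
\tau(x)-\epsilon^k\tau(x-k)=[k][2x-k]\qquad\mbox{for $x=(d+1)/2$.}
\end{equation}
Hence $\Omega=\Pi\,(\tau((H+1)/2)+\epsilon FE)$ acts on $M_d$ by $\tau((d+1)/2)$. Its classical
version is the element $\Omega$ of the introduction.

For generic $d,d'$ the module $M_d\otimes M_{d'}$ is the direct sum of the images of morphisms
$\iota^k:M_{d+d'-2k}\to M_d\otimes M_{d'}$ ($k\geq0$). Solving $\Delta(E)\iota^k(1)=0$ term by
term, we can take
\begin{equation}\label{e:iota}
\iota^k(1)=F^k\otimes1+\ldots+\omega_k(d,d')\,1\otimes F^k,\qquad
\omega_k(d,d')=\pm\prod_{i<k}q^{d'-2i}\frac{[d-i]}{[d'-i]}.
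\end{equation}
Products over $i<k$ always start at $i=0$.

Let $V_n$ be the space of vectors of weight $d_{123}-2n$ in
$M_{d_1}\otimes M_{d_2}\otimes M_{d_3}$ that are killed by~$E$. We call $n$ the {\em level}.
Since $E:M_{d_2}\to M_{d_2}$ is onto with kernel spanned by~$1$, the coefficients of
$F^{n-z}\otimes1\otimes F^z$ ($0\leq z\leq n$) are coordinates on~$V_n$. Let $e_0,\ldots,e_n$ be
the corresponding basis. On $V_n$ we use the values
\begin{equation}\label{e:val}
x_i=\frac{d_i+1}2\ \ (i\leq3),\quad x_4=\frac{d_{123}+1}2-n,\quad
u=\frac{d_{12}+1}2-n,\quad v=-\frac{d_{23}+1}2,
\end{equation}
so that $(\beta_1,\ldots,\beta_4)=(1,-d_3,d_1+1-n,-n)$. Let $\sA=\Delta(\Omega)\otimes1$,
$\sB=1\otimes\Delta(\Omega)$, and
$$\theta_z=\epsilon^{n-z}\tau(u+z),\quad\theta_z^*=\epsilon^z\tau(-v-z),\quad
\kappa_{z+1}=[z+1][d_3-z][n-z][d_1-n+z+1].$$

\begin{lemma}\label{l:split}
The dual space of $V_n$ has a basis $y_0,\ldots,y_n$, where $y_z$ is a multiple of the $z$-th
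coordinate and $y_0(e_0)=1$, such that
$$y_z\sA=\theta_zy_z+y_{z+1},\qquad y_z\sB=\theta_z^*y_z+\kappa_zy_{z-1}\qquad
(y_{-1}=y_{n+1}=0).$$
\end{lemma}
\begin{proof}
Let indices denote the tensor factor on which a generator acts. On $V_n$ we have
$\Delta(E)\otimes1=-K_3^{-1}E_3$ and $1\otimes\Delta(E)=-E_1K_2K_3$. The image of $F_2$ does not
contribute to the coordinates. So the term $FE$ of~$\Omega$ contributes $-F_1K_3^{-1}E_3$ in
the case of $\sA$ and $-F_3E_1K_3$ in the case of~$\sB$. This gives
\begin{align}
\sA e_z&=\theta_ze_z-\epsilon^{z-1}q^{2z-2-d_3}[z][d_3-z+1]\,e_{z-1},\label{e:A}\\
\sB e_z&=\theta^*_ze_z-\epsilon^zq^{d_3-2z}[n-z][d_1-n+z+1]\,e_{z+1}.\nonumber
\end{align}
Now put $y_z=y_0\prod_{i<z}(\sA-\theta_i)$.
\end{proof}

In the rest of this section all objects are classical. For $\epsilon=1$ let $\Ut=U(\g)[x]$ with a
central square root $x$ of~$\Omega$. For $\epsilon=-1$ let $\Ut=U(\g)\oplus U(\g)\Pi$ and
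$x=\Omega$. In both cases $x$ acts on $M_d$ by $(d+1)/2$. The algebra $\Ut$ is spanned by the
elements $F^i\chi$ and $\chi E^i$ with $\chi\in\kk[H,x,\Pi]$, and $\chi$ acts on $F^k$ by
$\chi(d-2k,(d+1)/2,\epsilon^k)$. Therefore $\Ut$ acts faithfully on $M_{d_1}$, and
$\Ut^{\otimes3}$ acts faithfully on $M_{d_1}\otimes M_{d_2}\otimes M_{d_3}$. The Casimir element
of~$t$ acts on $M_d$ by $d(d+2)/2$, so it equals $2x^2-\half$. Hence $t$ and $\Delta(x^2)$ differ
by a central element, and
\begin{equation}\label{e:PhiAB}
\Phi_\g=\Phi(h\sA,h\sB)\quad\mbox{if $\epsilon=1$},\qquad
\Phi_\g=\Phi(h\sA^2,h\sB^2)\quad\mbox{if $\epsilon=-1$}.
\end{equation}

\begin{lemma}\label{l:faithful}
Let $X,X'\in\Ut^{\otimes3}$ commute with the diagonal action of~$\g$.

(1) If $\epsilon=1$ and $X+x_4X'$ vanishes on every $V_n$, with $x_4$ as in~(\ref{e:val}), then
$X=X'=0$.

(2) If $\epsilon=-1$ and $X$ vanishes on $V_n$ for every even~$n$, then $X=0$.
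\end{lemma}
\begin{proof}
The matrices of $X,X'$ in the basis $e_z$ have entries in $\kk(d_2)[d_1,d_3]$. Specialize $d_1$
so that $d_{123}-2n$ is an even integer $j\geq0$. Then $F^{j+1}$ embeds $V_n$ into $V_{n+j+1}$.
This changes the sign of $x_4$ and the parity of the level. Since there are infinitely many~$j$,
we find for generic $d_1$ that $X-x_4X'$ vanishes on $V_n$ in case~(1), and that $X$ vanishes on
$V_n$ for odd $n$ in case~(2). The spaces $V_n$ generate
$M_{d_1}\otimes M_{d_2}\otimes M_{d_3}$, so the lemma follows.
\end{proof}

\section{Recoupling matrices and the pentagon equation}\label{s:pent}

The space $V_n$ has the two bases
$$f_k=(\iota^k\otimes1)\iota^{n-k}(1),\qquad f'_l=(1\otimes\iota^l)\iota^{n-l}(1)\qquad
(0\leq k,l\leq n),$$
with $\sA f_k=\theta_{n-k}f_k$ and $\sB f'_l=\theta^*_lf'_l$. By~(\ref{e:iota}) they are
triangular:
\begin{equation}\label{e:tri}
f_k=\pm e_0+\ldots\pm\omega_{n-k}(d_{12}-2k,d_3)\,e_{n-k},\qquad
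f'_l\in\pm\omega_l(d_2,d_3)\,e_l+{\rm span}(e_{l+1},\ldots,e_n).
\end{equation}
Define matrices $R^q$ by $f_k=\sum_lR^q_{lk}f'_l$ for the quantum group, and $R^\Phi$ by
$\Phi_\g f_k=\sum_lR^\Phi_{lk}f'_l$ for the classical bases. Their entries lie in
$\kk(d_1,d_2,d_3)[[h]]$, and both reduce modulo~$h$ to the classical matrix~$R^{\rm cl}$.

The next lemma is the known formula for $6j$-symbols (\cite{KiR}, \cite{GV1}, \cite{GV2}),
written as in the theory of Leonard pairs (\cite{Ter}). Put
$$y^{(l)}=\sum_{z=0}^l\ \prod_{i<z}\frac{\theta_l^*-\theta_i^*}{\kappa_{i+1}}\ y_z,\qquad
T_z=\prod_{i<z}\frac{(\theta_{n-k}-\theta_i)(\theta_l^*-\theta_i^*)}{\kappa_{i+1}}.$$

\begin{lemma}\label{l:6j}
We have $y^{(l)}\sB=\theta_l^*y^{(l)}$ and $y^{(l)}(f_k)=y_0(f_k)\sum_{z=0}^nT_z$. Moreover
$R^q_{lk}=C_{lk}\sum_{z=0}^nT_z$, where
$$C_{lk}=\frac{y_0(f_k)}{y^{(l)}(f'_l)}=
\pm\prod_{i<l}\frac{[n-i][d_1-n+i+1][d_3-i]}{[i+1][d_2-i][d_{23}+1-l-i]}.$$
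\end{lemma}
\begin{proof}
The first two claims follow from Lemma~\ref{l:split}, which gives
$y_z(f_k)=y_0(f_k)\prod_{i<z}(\theta_{n-k}-\theta_i)$. The form $y^{(l)}$ kills $f'_j$ for
$j\neq l$. By~(\ref{e:tri}) only the term $z=l$ contributes to $y^{(l)}(f'_l)$, and~(\ref{e:A})
gives
$$y^{(l)}(f'_l)=\pm\omega_l(d_2,d_3)\prod_{i<l}
\frac{\theta_l^*-\theta_i^*}{q^{d_3-2i}[n-i][d_1-n+i+1]}.$$
Finally $\theta_l^*-\theta_i^*=\pm[l-i][d_{23}+1-l-i]$ by~(\ref{e:tau}).
\end{proof}

In particular $R^q_{0k}=R^{\rm cl}_{0k}=\pm1$. Also $R^{\rm cl}_{10}\neq0$ on every level
$n\geq1$, because the classical $T_1$ depends on~$d_2$.

Let $R$ be $R^q$ or $R^\Phi$, and write the level as an upper index. We compare the two ways from
the bracketing $((12)3)4$ to $1(2(34))$. Coassociativity of $U_h$, respectively
equation~(\ref{e:pent0}), gives
\begin{multline}\label{e:pent}
\sum_{m=0}^{\min(k,l)}R^l_{jm}(d_2,d_3,d_4)\,R^{n-m}_{l-m,k-m}(d_1,d_{23}-2m,d_4)\,
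R^k_{mi}(d_1,d_2,d_3)\\
=\epsilon^{ij}\,R^{n-j}_{l-j,i}(d_1,d_2,d_{34}-2j)\,R^{n-i}_{j,k-i}(d_{12}-2i,d_3,d_4)
\end{multline}
for $0\leq i\leq k\leq n$, $0\leq j\leq l\leq n$ and $i+j\leq n$. Here $i,k,j,l,m$ are the levels
of the groups of factors $12$, $123$, $34$, $234$, $23$. For non-zero functions $g_k(d,d')$ with
$g_0=1$, the {\em gauge transformation}
\begin{equation}\label{e:gauge}
R^n_{lk}\ \longmapsto\
\frac{g_k(d_1,d_2)\,g_{n-k}(d_{12}-2k,d_3)}{g_l(d_2,d_3)\,g_{n-l}(d_1,d_{23}-2l)}\ R^n_{lk}
\end{equation}
maps solutions of~(\ref{e:pent}) to solutions.

\begin{lemma}\label{l:rigid}
Let $n\geq2$. Let $R$ and $\Rt$ be solutions of~(\ref{e:pent}) that reduce to $R^{\rm cl}$
modulo~$h$ and agree on all levels $<n$. Then there is a function $\delta$ of two variables with
$$R^n_{0k}/\Rt^n_{0k}=\delta(d_1,d_{23})\qquad\mbox{for $0<k<n$.}$$
The matrix $R^n$ is obtained from $\Rt^n$ by the gauge transformation with $g_n=1/\delta$ and
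$g_k=1$ for $k\neq n$.
\end{lemma}
\begin{proof}
Let $\delta_k=R^n_{0k}/\Rt^n_{0k}$. For $j=l=0$ and $0<i\leq k<n$, equation~(\ref{e:pent}) gives
$\delta_k(d_1,d_{23},d_4)=\delta_i(d_1,d_2,d_{34})$. This proves the first claim. After the gauge
transformation we may assume that $\delta=1$. It remains to show that the lower levels and the
entries $R^n_{0k}$ with $0<k<n$ determine~$R^n$.

Take $i=\min(k,1)$ and $j=\min(l,1)$ in~(\ref{e:pent}). The term $m=0$ contains $R^n_{lk}$ with
the non-zero coefficient $R^l_{j0}R^k_{0i}$. The other factors of level~$n$ in the equation are
$$R^n_{mi}\ (m\leq l)\mbox{ if $k=n$},\quad R^n_{jm}\ (m\leq k)\mbox{ if $l=n$},\quad
R^n_{li}\mbox{ if $j=0$},\quad R^n_{jk}\mbox{ if $i=0$}.$$
This determines first the entries with $0<k,l<n$, and then those with $k=n$ and $l<n$. Next we
use~(\ref{e:pent}) with $i=j=0$, $k=1$ and $l<n$. Its left side is known and its right side is
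$R^n_{l0}R^n_{01}$, so $R^n_{l0}$ is determined. Now all rows $l<n$ are known. The first choice
of $i$ and $j$ then gives $R^n_{nk}$ for $k=0,1,\ldots,n$ in this order.
\end{proof}

\section{The action of an associator on singular vectors}\label{s:matrix}

The following formula is due to Ohno and Zagier for $\Phi_{KZ}$ (\cite{OhZ}). For other
associators see~\cite{Fur}. We include a short proof in our conventions.

\begin{lemma}\label{l:two}
Let $A$, $B$, $A+B$ be $2\times2$-matrices with eigenvalues $(a_0,a_1)$, $(b_0,b_1)$,
$(\lambda_0,\lambda_1)$. Let $f$ be a vector and $y$ a linear form with $Af=a_0f$, $yB=b_0y$ and
$y(f)=1$. Then
$$y\big(\Phi(hA,hB)f\big)=\frac{\gamma_0(a_0-a_1)\,\gamma_0(b_1-b_0)}
{\gamma_0(\lambda_0-a_1-b_0)\,\gamma_0(\lambda_1-a_1-b_0)}.$$
\end{lemma}
\begin{proof}
We may assume $a_0=b_0=0$, and by homogeneity we omit~$h$. In a basis that consists of $f$ and a
vector in $\ker y$, the matrix $A$ is upper triangular and $B$ is lower triangular. The left side
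is a universal power series $\rho(a_1,b_1,\kappa)$, where $\kappa=-\lambda_0\lambda_1$ is the
product of the two off-diagonal entries. We have $\rho(x,x',0)=1$. Put
$\rho'(x,x')=\partial_\kappa\rho(x,x',0)$. Then $\rho'(x,0)=\sum c_mx^{m-2}$.

For $\slt$ on level~$1$, Lemma~\ref{l:split} gives $R^\Phi_{01}=\rho(d_{12},-d_{23},d_1d_3)$. Let
$\sigma(d_1,d_2,d_3)$ be the logarithm of this series. Equation~(\ref{e:pent}) with $n=i=k=1$ and
$j=l=0$ reads
$$\sigma(d_1,d_{23},d_4)+\sigma(d_1,d_2,d_3)=\sigma(d_1,d_2,d_{34}).$$
Its derivative at $d_4=0$ is $\partial_3\sigma=d_1\rho'(d_{123},-d_{23})$. The terms linear
in~$d_1$ give $\partial_3(d_3\rho'(d_2,-d_{23}))=\rho'(d_{23},-d_{23})$. Define $\phi$ by
$\phi''(x)=\rho'(x,-x)$ and $\phi(0)=\phi'(0)=0$. Then
$\rho'(x,-x')=(\phi'(x)-\phi'(x'))/(x-x')$. Setting $x'=0$ shows that $\phi(x)=-\log\Gamma(-x)$.
Now $\partial_3\sigma=\phi'(d_{123})-\phi'(d_{23})$, and $\sigma=0$ for $d_3=0$. Hence
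\begin{equation}\label{e:two}
\rho(d_{12},-d_{23},d_1d_3)=\frac{\Gamma(-d_{12})\,\Gamma(-d_{23})}{\Gamma(-d_2)\,\Gamma(-d_{123})}.
\end{equation}
This is the claim with $\lambda_0=d_1$, $\lambda_1=-d_3$ and $a_1=d_{12}$.
\end{proof}

The gauge factors in the next proposition are modelled on the value of the Selberg integral.

\begin{prop}\label{p:matrix}
For $\epsilon=\pm1$ and every associator $\Phi$, the matrices $R^\Phi$ are obtained from $R^q$ by
the gauge transformation~(\ref{e:gauge}) with
$$g_k(d,d')=\prod_{i<k}\frac{\gamma(d-i)\,\gamma(k-1+i-d-d')\,\gamma(-1-i)}{\gamma(i-d')}.$$
\end{prop}
\begin{proof}
Let $\Rt$ be this gauge transform of $R^q$. We show $R^\Phi=\Rt$ by induction on the level~$n$.
Level~$0$ is trivial.

{\em Level $1$:} Lemma~\ref{l:6j} and the identity $[d_{12}][d_{23}]-[d_1][d_3]=[d_2][d_{123}]$
give $R^q_{10}=\pm[d_{123}]/[d_{23}]$ and $R^q_{11}=\pm[d_1][d_3]/([d_2][d_{23}])$.
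By~(\ref{e:GS}) the quotients $\Rt_{lk}/R^{\rm cl}_{lk}$ for $lk=00,01,10,11$ are
$$\frac{\gamma(d_{12})\gamma(-d_{23})}{\gamma(d_1)\gamma(-d_3)},\quad
\frac{\gamma(-d_{12})\gamma(-d_{23})}{\gamma(-d_2)\gamma(-d_{123})},\quad
\frac{\gamma(d_{12})\gamma(d_{23})}{\gamma(d_2)\gamma(d_{123})},\quad
\frac{\gamma(-d_{12})\gamma(d_{23})}{\gamma(-d_1)\gamma(d_3)}.$$
For both values of~$\epsilon$, Lemma~\ref{l:split} shows that $t^{12}$ and $t^{23}$ act on $V_1$,
up to scalar summands, by
\begin{equation}\label{e:lev1}
A=\begin{pmatrix}0&1\\0&d_{12}\end{pmatrix},\qquad
B=\begin{pmatrix}0&0\\d_1d_3&-d_{23}\end{pmatrix}.
\end{equation}
The eigenvalue $0$ belongs to $k=1$ and to $l=0$, and $A+B$ has the eigenvalues $d_1,-d_3$. So
Lemma~\ref{l:two} gives the same four values for $R^\Phi_{lk}/R^{\rm cl}_{lk}$.

Now let $n\geq2$. By Lemma~\ref{l:rigid} it suffices to prove that
$\delta(d_1,d_{23})=\rho/\tilde\rho$ equals~$1$, where
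$$\rho=\frac{y_0(\Phi_\g f_{n-1})}{y_0(f_{n-1})},\qquad
\tilde\rho=\frac{g_{n-1}(d_1,d_2)\,g_1(2u+1,d_3)}{g_n(d_1,d_{23})}.$$
In the coordinates $y_z$ the classical matrices $\sA,\sB$ have polynomial entries, and $f_{n-1}$
is a multiple of $f=(1,\theta_1-\theta_0,0,\ldots,0)^T$. Thus $\rho$, $\tilde\rho$ and $\delta$
are polynomial in each order of~$h$, and we may specialize the~$d_i$. When $\kappa_{m+1}=0$ for
some $m\geq1$, the first $m+1$ coordinate vectors span an invariant subspace, and $\rho$ can be
computed there.

{\em The case $\epsilon=1$:} Put $d_3=1$. Then $\kappa_2=0$ and $\kappa_1=n(d_1-n+1)$. On the
invariant plane, $\sA+\sB-\theta_0-\theta_0^*$ has the eigenvalues $-n$ and $d_1-n+1$.
Lemma~\ref{l:two} gives
$$\rho=\frac{\gamma(2u+1)\,\gamma(2v+1)}{\gamma(-n)\,\gamma(d_1-n+1)}.$$
The product $\tilde\rho$ telescopes to the same value. Hence $\delta(d_1,d_2+1)=1$, so $\delta=1$.

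For $\epsilon=-1$ we consider the situations $n=2$ and $d_3=2$. Put
$$(\mu_0,\mu_1)=\left\{\begin{array}{ll}
(d_3,\ 1-d_1)&\mbox{if $n=2$,}\\
(n,\ n-1-d_1)&\mbox{if $d_3=2$ and $n$ is even,}\\
(n-1-d_1,\ n)&\mbox{if $d_3=2$ and $n$ is odd.}\end{array}\right.$$
In all three cases
\begin{equation}\label{e:kap}
\kappa_1=2(-1)^n\mu_0,\qquad\kappa_2=2(-1)^n(1-\mu_1),\qquad\kappa_3=0.
\end{equation}
Cancelling common factors and using $\gamma_0(-1)\gamma_1(-1)=\gamma_0(-2)$, we find
\begin{equation}\label{e:three}
\tilde\rho=\frac{\gamma_0(2u+1)\,\gamma_0(-2u-3)\,\gamma_0(2v+1)\,\gamma_1(2v+2)}
{\gamma_0(-1)\,\gamma_0(-\mu_0)\,\gamma_0(2v+1+\mu_0)\,\gamma_1(-\mu_1)\,\gamma_1(2v+1+\mu_1)}.
\end{equation}

{\em The case $\epsilon=-1$, $n=2$:} Equation~(\ref{e:tri}) gives
$$\det R^q=\pm\frac{[d_{12}][d_{12}-1][d_{12}-2]}{[d_2]^2[d_2-1]}.$$
Multiplying out the factors $g_1$ and $g_2$, we see that the gauge transformation multiplies this
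determinant by the same fraction with each $[x]$ replaced by $\gamma(x)\gamma(-x)$.
By~(\ref{e:GS}) we get $\det\Rt=\det R^{\rm cl}$. We also have $\det R^\Phi=\det R^{\rm cl}$.
So Lemma~\ref{l:rigid} implies
\begin{equation}\label{e:cocycle}
\delta(d_1,d_2)\,\delta(d_{12},d_3)=\delta(d_2,d_3)\,\delta(d_1,d_{23}).
\end{equation}
Now put $d_1=d_3=d$ and $d_2=1-d$. Then $u=v=-1$ and $\kappa_1=\kappa_2=2d$. With $f=(1,1,0)^T$
and $\hat f=(0,1,2d)^T$ we have
$$\sA^2=1-f\cdot(0,1,-1),\qquad\sB^2=1-\hat f\cdot(-2d,1,0).$$
The plane spanned by $f$ and $\hat f$ is invariant under $\sA^2$ and $\sB^2$. On it both have the
eigenvalues $0,1$, and their sum has the eigenvalues $2d,2-2d$. Lemma~\ref{l:two} with $a_0=0$,
$b_0=1$ gives
$$\rho=\frac{\gamma_0(-1)^2}{\gamma_0(2d-2)\,\gamma_0(-2d)}.$$
This agrees with~(\ref{e:three}) because $\gamma_0(x)\gamma_1(x)=\gamma_0(2x)$. So
$\delta(d,1)=1$. Equation~(\ref{e:cocycle}) with $d_3=1$ now shows that $\delta$ is periodic in
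its second variable. It is polynomial in each order of~$h$, so $\delta=1$.

{\em The case $\epsilon=-1$, $n\geq3$:} Put $d_3=2$, and compare with level~$2$ for the weights
$(1-\mu_1,\ d_{23}-\mu_0,\ \mu_0)$. The values of $u,v,\mu_0,\mu_1$ are the same in both
situations, so $\tilde\rho$ is the same. By~(\ref{e:kap}) the $3\times3$-matrices of $(-1)^n\sA$
and $\sB$ in the coordinates $(-1)^{nz}y_z$ are also the same. By~(\ref{e:PhiAB}), so is~$\rho$.
The previous case gives $\delta(d_1,d_2+2)=1$, so $\delta=1$.
\end{proof}

\section{Proof of Theorems~\ref{t:sl} and~\ref{t:osp}}\label{s:proof}

From now on $\sA,\sB,\theta_z,\theta_z^*,\kappa_z,T_z,C_{lk},y^{(l)},f_k$ are classical, and an
upper index $q$ marks their quantum versions. Let $Y=\sA\sB-\epsilon\sB\sA$. This is
$[t^{12},t^{23}]$ for $\slt$ and $ab+ba$ for $\osp$. Define an operator on
$\Lambda[z,\epsilon^z]$ by
$$(Lr)(z)=p(z)r(z+1)-s(z-1)r(z).$$

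\begin{lemma}\label{l:sums}
Let $0\leq k,l\leq n$, where $n$ is even if $\epsilon=-1$. Evaluate the elements of $\Lambda$
by~(\ref{e:val}) and by $a=\epsilon^k(u+n-k)$, $b=\epsilon^l(-v-l)$. Write
$(X)_{lk}=y^{(l)}(Xf_k)/y_0(f_k)$. Then, with sums over $0\leq z\leq n$,
$$(1)_{lk}=\sum T_z,\quad (Y)_{lk}=\sum T_z\,\xi(z),\quad
(\Phi_\g)_{lk}=\sum T_z\,w(z),\quad 0=\sum T_z\,(Lr)(z).$$
\end{lemma}
\begin{proof}
The first equation is part of Lemma~\ref{l:6j}. Put $\theta=\theta_{n-k}$ and
$\theta^*=\theta_l^*$. These are $a^2,b^2$ for $\epsilon=1$ and $a,b$ for $\epsilon=-1$. We have
$p(z)=(\theta-\theta_z)(\theta^*-\theta_z^*)$ and $s(z)=\kappa_{z+1}$. Hence
$T_zp(z)=T_{z+1}s(z)$ for $z<n$, and $T_np(n)=0=s(-1)$. So the last sum telescopes to~$0$.

Lemma~\ref{l:split} gives
$$y_zY=(\theta^*_{z+1}-\epsilon\theta_z^*)y_{z+1}
+(\kappa_{z+1}-\epsilon\kappa_z+(1-\epsilon)\theta_z\theta_z^*)y_z
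+\kappa_z(\theta_z-\epsilon\theta_{z-1})y_{z-1}.$$
After shifting the index in the last term, $(Y)_{lk}$ becomes the sum of $T_z$ times
$$(\theta^*_{z+1}-\epsilon\theta_z^*)(\theta-\theta_z)
+(\theta_{z+1}-\epsilon\theta_z)(\theta^*-\theta_z^*)
+s(z)-\epsilon s(z-1)+(1-\epsilon)\theta_z\theta_z^*.$$
This expression is $\xi(z)$ in both cases.

We have $(\Phi_\g)_{lk}=R^\Phi_{lk}/C_{lk}$. By Proposition~\ref{p:matrix} and Lemma~\ref{l:6j} it
remains to show, for $z\leq\min(n-k,l)$, that $w(z)$ is the product of the factor
in~(\ref{e:gauge}) and of $C^q_{lk}T^q_z/(C_{lk}T_z)$. We first omit the signs
$\epsilon^k,\epsilon^l$ in $a,b$, and we give each $G$ and $S$ the parity of its argument.
By~(\ref{e:GS}),
$$g_k(2x-1,2y-1)=\frac{G(0)\,G(2x)\,G(-2x')\,G(1-2y)}{N(y;x,x')},\qquad x'=x+y-\half-k.$$
So the factor in~(\ref{e:gauge}) is
$$\frac{G(2a)\,G(-2a)\,S(2x_2)\,N(x_3;x_2,b)\,N(b;x_1,x_4)}
{G(-2b)\,G(1-2b)\,N(x_2;x_1,a)\,N(x_3;x_4,a)}.$$
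By~(\ref{e:tau}) we have $T^q_{i+1}/T^q_i=\pm\prod_j[i+\alpha_j]/[i+\beta_j]$. Using
$\alpha_3=l-1-d_{23}$, $\alpha_4=-l$ and~(\ref{e:GS}) we obtain
$$\frac{C^q_{lk}T^q_z}{C_{lk}T_z}=
\frac{S(l-n)\,S(l+d_1+1-n)\,S(l-d_3)\,S(-d_2)}{S(l-d_2)\,S(-2b)\,S(u+a)\,S(u-a)}\
\prod_{j=1}^4\frac{S(z+\alpha_j)}{S(z+\beta_j)}.$$
The product of these two expressions is~(\ref{e:w}). Indeed, the definition of~$S$ gives
$S(2x_2)S(-d_2)=1$, $G(-2b)S(-2b)=G(1+2b)$, and
\begin{align*}
N(b;x_1,x_4)\,S(l-n)\,S(l+d_1+1-n)&=N(x_4;x_1,b),\\
N(x_3;x_2,b)\,S(l-d_3)/S(l-d_2)&=N(x_2;x_3,b),\\
N(x_3;x_4,a)\,S(u+a)\,S(u-a)&=N(x_4;x_3,a).
\end{align*}
Now let $\epsilon=-1$. For even $k$ and $l$ the parities in~(\ref{e:w}) are the indices
prescribed in the introduction. The weights $\pm2a$ are always odd. The other factors that involve
$a$ come in pairs, with arguments $c+a$ and $c-a$ of opposite parity. Changing the parity of $k$
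interchanges the two indices in each pair, which has the same effect as replacing $a$ by~$-a$.
The same holds for $l$ and~$b$. This accounts for the signs $\epsilon^k$ and~$\epsilon^l$.
\end{proof}

Let $\nu=z$ if $\epsilon=1$, and $\nu=(-1)^z$ if $\epsilon=-1$. We have
$\sum_j(\alpha_j-\beta_j)=-2$. Expanding $\xi$ we find, up to summands in~$\Lambda$,
\begin{equation}\label{e:xi}
\begin{array}{lll}
\xi\equiv-2z^2+2c\nu, & 2c=2+\sum_j(\alpha_j^2-\beta_j^2) & \mbox{if $\epsilon=1$,}\\[1mm]
\xi\equiv-2z+2c\nu, & 2c=a-b-x_1-x_3 & \mbox{if $\epsilon=-1$.}
\end{array}
\end{equation}

\begin{lemma}\label{l:div}
Every element of $\Lambda[z,\epsilon^z]$ can be written uniquely as $P+P'\nu+Q\xi+Lr$ with
$P,P',Q\in\Lambda$ and $r\in\Lambda[z,\epsilon^z]$.
\end{lemma}
\begin{proof}
For $\epsilon=1$ we have $L(z^j)=(j+2)z^{j+3}+O(z^{j+2})$. For $\epsilon=-1$ order the monomials
by $1<\nu<z<\nu z<z^2<\ldots$ The leading terms of $L(z^j)$ and $L(\nu z^j)$ are then $-2z^{j+2}$
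and $(j+1)\nu z^{j+1}$. In both cases exactly three monomials are not leading monomials of these
images. By~(\ref{e:xi}) they are the leading monomials of $1,\nu,\xi$. All leading coefficients
are non-zero integers, so the lemma follows.
\end{proof}

Lemma~\ref{l:sums} provides operators for the remainders $1$ and $\xi$, but none for~$\nu$. We
must therefore show that $\nu$ does not occur for~$w$. Its coefficient turns out to be a residue.

For $\epsilon=1$ the series $\Th$ is defined by~(\ref{e:T}). For $\epsilon=-1$ let
$\eta_j\in\{0,1\}$ be the parity of $z+j$, and put
$$\Th(z)=\frac{(-1)^z}{z}\exp\Big(\sum_{k\geq1}\frac{(-1)^{k+1}2^k}{k(k+1)z^k}\sum_{j=1}^4
\Big(\Ber_{k+1}\big(\tfrac{\alpha_j+\eta_j}2\big)-\Ber_{k+1}\big(\tfrac{\beta_j+\eta_j}2\big)
\Big)\Big).$$
Up to a constant factor and the sign $\epsilon^z$, these are Stirling's series for quotients of
Euler Gamma functions. Hence
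\begin{equation}\label{e:Trec}
s(z)\,\Th(z+1)=p(z)\,\Th(z).
\end{equation}
This equation and the leading term determine~$\Th$. Write $(\nabla X)(z)=X(z+1)-X(z)$. Then
\begin{equation}\label{e:exact}
\Th\cdot Lr=\nabla\big(s(z-1)\,\Th\,r\big).
\end{equation}
For $X\in\Lambda[z,\epsilon^z]$ let $\res(X)$ be the coefficient of $z^{-1}$ in $\Th X$, averaged
over the two parities of~$z$. By~(\ref{e:exact}) we have $\res(Lr)=0$. The first two terms
of~$\Th$ give $\res(1)=0$ and $\res(\nu)=1$. They also give $\res(z^2)=c$ for $\epsilon=1$ and
$\res(z)=c$ for $\epsilon=-1$, with $c$ as in~(\ref{e:xi}). So $\res(\xi)=0$, and the coefficient
$P'$ of an element $X$ in Lemma~\ref{l:div} is $\res(X)$.

\begin{lemma}\label{l:res}
We have $\res(w)=0$.
\end{lemma}
\begin{proof}
We may replace $w$ by the product over $j$ in~(\ref{e:w}), because the other factor does not
depend on~$z$. In each order of~$h$ the claim is a polynomial identity in $x_1,\ldots,x_4,a,b$.
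So it suffices to prove it on the Zariski dense set of rational points where
$\alpha_j-\beta_j=2m_j$ with integers $m_j$. Here $\sum_j m_j=-1$. At such a point
(\ref{e:Trec}) and~(\ref{e:GS}) give
$$\Th=\epsilon^z\prod_j\prod_{i=0}^{2m_j-1}\langle z+\beta_j+i\rangle,\qquad
\Th w=\epsilon^z\prod_j\prod_{i=0}^{2m_j-1}[z+\beta_j+i].$$
For $m_j<0$ the inner product means the inverse of the product over $2m_j\leq i<0$. If
$\epsilon=-1$, the argument $z+\beta_j+i$ has the parity of $z+j+i$.

Put $Z=\epsilon^ze^{hz}$. The product of two consecutive brackets is $e^{-hz}$ times a quadratic
polynomial in~$Z$. This polynomial does not depend on the parity of~$z$, and its roots tend to
$1$ and $\epsilon$ as $h\to0$. Hence $\Th w=Z\chi(Z)$ for a rational function $\chi$ of
degree~$-2$ whose poles are close to $1$ or $\epsilon$ for small $h\neq0$.

Fix a large circle in the $z$-plane. On it the expansion of $\Th w$ in powers of~$h$ converges
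uniformly for small~$h$. So $2\pi\sqrt{-1}\,\res(w)$ is the integral of
$Z\chi(Z)\,dz=\chi(Z)\,dZ/h$ over this circle, averaged over the two parities. The images of the
circle are simple loops around $Z=1$ and $Z=\epsilon$, and together they enclose all poles
of~$\chi$. The residues of a rational function of degree $-2$ add up to zero.
\end{proof}

We can now prove the two theorems. Lemmas~\ref{l:div} and~\ref{l:res}, applied in each order
of~$h$, show that~(\ref{e:main}) has exactly one solution. For $\epsilon=1$ the equation is even
in $a$ and in~$b$, and hence so are $P$ and~$Q$. The vector $f_k$ is an eigenvector of $\sA$, and
$y^{(l)}$ is a left eigenvector of~$\sB$. Therefore Lemma~\ref{l:sums} gives
$$(P*1+Q*Y)_{lk}=\sum_zT_z\,(P+Q\xi(z))=\sum_zT_z\,w(z)=(\Phi_\g)_{lk}.$$
So $\Phi_\g$ and $P*1+Q*Y$ agree on $V_n$, for all $n$ if $\epsilon=1$ and for even $n$ if
$\epsilon=-1$. Part~(2) of Lemma~\ref{l:faithful} now proves Theorem~\ref{t:osp}.

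For $\epsilon=1$ write $P=\sum_Ix_IP_I$ and $Q=\sum_Ix_IQ_I$, where $I\subset\{1,2,3,4\}$,
$x_I=\prod_{i\in I}x_i$, and $P_I,Q_I$ are even in all variables. The algebra $\Ut$ is free over
$U(\g)$ with basis $1,x$. So part~(1) of Lemma~\ref{l:faithful} gives
$\Phi_\g=P_\emptyset*1+Q_\emptyset*Y$, and $P_I*1+Q_I*Y=0$ for $I\neq\emptyset$. The symbols of
the six elements~(\ref{e:six}) in the symmetric algebra of $\g^{\oplus3}$ span the entries of the
Gram matrix of three vectors in a three-dimensional space. They are therefore algebraically
independent quadratic forms. The symbol of $Y$ is a non-zero cubic form. So in each order of~$h$,
a non-zero $P_I$ makes $P_I*1$ non-zero of even degree, and a non-zero $Q_I$ makes $Q_I*Y$ non-zero
of odd degree. Hence $P_I=Q_I=0$ for $I\neq\emptyset$. This proves Theorem~\ref{t:sl}.

It remains to solve~(\ref{e:main}) explicitly. Up to an additive constant, $\nabla$ is inverted by
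$(e^{\partial_z}-1)^{-1}=\sum_k\Ber_k\partial_z^{k-1}/k!$ on Laurent series without a term
$z^{-1}$, and by $(-1)^zX\mapsto-(-1)^z(e^{\partial_z}+1)^{-1}X$ on alternating series. By
Lemma~\ref{l:res} the series
$$J=\frac{\nabla^{-1}(\Th w)}{s(z-1)\,\Th}$$
is defined for both values of $\epsilon$. Equations~(\ref{e:main}) and~(\ref{e:exact}) give
$$J-r=\frac{P\,\nabla^{-1}(\Th)+Q\,\nabla^{-1}(\Th\xi)+{\rm const}}{s(z-1)\,\Th}.$$
The right side is $-2Qz^{-1}+O(z^{-2})$ for $\epsilon=1$, and it is $O(z^{-1})$ for
$\epsilon=-1$. So in both cases $r$ is the polynomial part of~$J$, and $P+Q\xi=w-Lr$. Setting
$z=0$ and using $s(-1)=0$ completes the proof of~(\ref{e:PQ}).

\section{$\gl(1\vert 1)$ and Lie superalgebras of higher rank}\label{s:rank}

Let $X=[A,B]$. By Lemma~14 of~\cite{Lie}, the elements $A=t^{12}$ and $B=t^{23}$ of Lieberum's
algebra of diagrams satisfy
$$\ad_A^2X=d_{12}^2X,\qquad\ad_B^2X=d_{23}^2X,\qquad
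\ad_A\ad_BX=\ad_B\ad_AX=(d_1d_3-d_2d_{123})X$$
with central elements $d_i$. The same then holds in $U(\gl(1\vert1))^{\otimes3}$. These relations
reduce $\log\Phi$ to $F_0X+F_1[A,X]+F_2[B,X]$ with $F_i\in\kk[[d_1,d_2,d_3]]$. The
matrices~(\ref{e:lev1}) satisfy the same relations, and for them $X,[A,X],[B,X]$ are linearly
independent. So the series $F_i$ are determined by the action of $\Phi_{\slt}$ on~$V_1$. In
particular they depend only on~$\Gamma$.

For even $\Phi$ we have $F_1=F_2=0$ and $\Gamma(x)^{-2}=\varphi(x):=2\sinh(x/2)/x$. The matrix $X$
has the upper left entry $d_1d_3$, and its square is the scalar $k^2=-d_1d_2d_3d_{123}$. Thus
equation~(\ref{e:two}) becomes
$$\cosh(F_0k)+d_1d_3\,\frac{\sinh(F_0k)}{k}=
\sqrt{\frac{\varphi(d_2)\varphi(d_{123})}{\varphi(d_{12})\varphi(d_{23})}},$$
which is Theorem~1 of~\cite{Lie}.

The next lemma rests on the classical computation of Ihara's bracket in depth two
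(see~\cite{Iha}).

\begin{lemma}\label{l:rank}
Let $\g$ be a finite-dimensional Lie superalgebra, and let $t$ be the inverse of a non-degenerate
even invariant supersymmetric form. Assume that $\g$ contains an even element $H$ and homogeneous
elements $E_1,E_2$ with $[H,E_i]=iE_i$ and $[E_1,E_2]\neq0$. Then
$\psi=\{\sigma_3,\sigma_{\ell-3}\}$ satisfies $\psi(t^{12},t^{23})\neq0$ for every even
$\ell\geq8$.
\end{lemma}
\begin{proof}
The associated graded algebra of $U(\g)^{\otimes3}$ is the Poisson algebra of polynomial
functions of three even elements $X_1,X_2,X_3$ of $\g$ with Grassmann coefficients. The symbols of
$t^{12}$ and $t^{23}$ are $(X_2,X_1)$ and $(X_2,X_3)$. The part of degree $\ell+1$ of
$\psi(t^{12},t^{23})$ is obtained by evaluating $\psi$ on them with the Poisson bracket. A bracket
taken in the first or the third variable raises the degree in~$X_2$. So the part that is linear
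in~$X_2$ is $\pm(X_2,\psi(X_1,X_3))$, and it suffices to find $X_1,X_3$ with $\psi(X_1,X_3)\neq0$.

Take $X_1=H$ and $X_3=Z_1+Z_2$ with $Z_i=\zeta_iE_i$, where $\zeta_i$ is a parameter of square
zero with the parity of~$E_i$. The term of $\psi(X_1,X_3)$ that contains $\zeta_1\zeta_2$ comes
from the part of $\psi$ of degree~$2$ in~$B$. With $j=\ell-4$ this part is
$$[\ad_A^2B,\ad_A^jB]+\ad_A^j[B,\ad_A^2B]-\ad_A^2[B,\ad_A^jB].$$
Its value is
$$\big((2^j-4)+3\cdot3^j-9(2^j-1)\big)[Z_1,Z_2]=(3^{j+1}-2^{j+3}+5)[Z_1,Z_2],$$
which is non-zero for $j\geq4$.
\end{proof}

{\bf Proof of Theorem~\ref{t:class}:}
Rescaling $t$ amounts to rescaling~$h$, and adding a central tensor to $t$ does not change
$\Phi_\g$. So Theorems~\ref{t:sl} and~\ref{t:osp} and the discussion of $\gl(1\vert1)$ above show
that (3) implies~(2). Fact~\ref{f:refl} shows that (2) implies~(1).

Assume that (3) fails. Then $\g$ contains ${\rm sl}(3)$, ${\rm sp}(4)$ or ${\rm sl}(2\vert1)$.
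This is clear for $\gl(m\vert n)$, and for simple $\g$ it follows by inspection of Kac's
list~\cite{Kac}. In each of these three algebras the two simple root vectors $E_1,E_2$ satisfy
the assumption of Lemma~\ref{l:rank} for a suitable~$H$. Let $\Phi$ be an even rational
associator, and let $\psi$ be as in that lemma. The operator $s_\psi$ raises degrees by the even
number~$\ell$. By Fact~\ref{f:grt}, $\Phi'=\exp(s_\psi)\Phi$ is an even rational associator, and
$\Phi'-\Phi=\psi$ up to terms of higher degree. Hence
$$\Phi'_\g-\Phi_\g=h^\ell\,\psi(t^{12},t^{23})+O(h^{\ell+1}),$$
and the coefficient of $h^\ell$ is non-zero by Lemma~\ref{l:rank}. This proves the last statement
of the theorem, and it shows that (1) implies~(3). $\Box$

\end{document}
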